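\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Popular Mixed Matchings and Limits to Combinatorial Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A \emph{popular mixed matching} is a lottery over matchings that no matching defeats in expectation. Every instance has one. In bipartite graphs with strict lists on both sides, it can be found by a combinatorial algorithm. In the other standard models, the known polynomial time algorithms rely on general linear programming, and it has been open whether this can be avoided.

We show that it cannot. Any linear program can be turned, in linear time, into an instance where every popular mixed matching displays a solution of the program in its edge probabilities. This holds in graphs of maximum degree three in each of three models: one-sided preferences with two objects per agent, two-sided preferences with ties on one side, and roommates instances with strict lists. The reduction also covers high-accuracy approximations. We obtain the following consequences:
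\begin{itemize}
\item in all three models the problem is P-hard, and there are $n$-node instances where every popular mixed matching needs exponentially small probabilities and $\Omega(n/\log n)$ matchings;
\item in roommates instances with strict lists, the polytope of popular mixed matchings can have extension complexity $2^{\Omega(\sqrt n)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

When the nodes of a graph have preferences over their neighbors, two matchings can be compared by an election in which each node votes for the matching that treats it better. A matching that loses no such election is \emph{popular}. The notion is due to G\"ardenfors~\cite{Gar75}, who proved that the stable matchings of Gale and Shapley~\cite{GS62} are popular if the graph is bipartite and all lists are strict. Beyond this setting there may be no popular matching. This can happen when only one side has preferences~\cite{AIKM07}, when lists contain ties, and when the graph is not bipartite. In the last two cases, deciding existence is NP-hard~\cite{BIM10,FKPZ18,GMSZ21}.

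The standard remedy is to randomize. Kavitha, Mestre, and Nasre~\cite{KMN11} introduced \emph{popular mixed matchings}, which are probability distributions over matchings that lose no election in expectation. These are the maximal lotteries of social choice theory~\cite{Fis84,ABS13}, and the minimax theorem guarantees that they exist. In bipartite graphs they are the solutions of a linear program of polynomial size~\cite{KMN11}. In non-bipartite graphs, Brandt and Bullinger~\cite{BB22} compute them by linear programming with a separation oracle.

In matching theory, one expects an algorithm of this kind to be replaced eventually by a direct combinatorial one. With strict lists on both sides of a bipartite graph there is no difficulty: a stable matching will do, and the whole polytope of popular mixed matchings is half-integral~\cite{HK21}. In the models where popular matchings can fail to exist, and where lotteries are therefore most needed, no combinatorial algorithm has been found since the concept appeared in 2009. Is linear programming really needed there?

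\smallskip

\noindent{\bf Our Contribution.} We prove that it is. Given a linear program of bit size $s$, we build in $O(s)$ time an instance with $O(s)$ nodes such that a solution of the program can be read off from \emph{any} popular mixed matching (see Theorem~\ref{thm:main}). The word ``combinatorial'' has no formal meaning, and this is the usual precise substitute: every algorithm for popular mixed matchings is also an algorithm for general linear programming, with the same running time as a function of $s$ up to a constant factor in the input size.

The instances are very restricted. In the one-sided model, each agent ranks two objects and each object is acceptable to at most three agents. The result persists if the objects vote but are indifferent among their neighbors. It also holds for roommates instances with strict lists of length at most three. Thus each of the three standard ways of leaving the marriage model takes us from a half-integral polytope to arbitrary linear programs. In the bipartite models there is a reduction of linear size in the other direction too (see Proposition~\ref{prop:converse}). Our reductions are linear in the number of bits, and we make no claim about strongly polynomial reductions.

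Several related results follow. The problem is not in NC unless $\mathrm{NC}=\mathrm{P}$ (see Corollary~\ref{cor:nc}). Finding an approximately popular lottery is as hard as solving linear programs to a polynomially related accuracy (see Theorem~\ref{thm:approx}). Every rational polytope is, up to translation and scaling, a projection of a polytope of popular mixed matchings. Exponentially small probabilities and supports of almost linear size can be unavoidable (see Corollaries~\ref{cor:universal} and~\ref{cor:support}). Finally, in roommates instances the polytope of popular mixed matchings has no compact extended formulation (see Theorem~\ref{thm:xc}).

Our method resembles the one that Faenza, Kavitha, Powers, and Zhang~\cite{FKPZ18} used to prove NP-hardness for popular matchings. They store the truth value of a variable in the \emph{dual certificate} of popularity, which is either $0$ or $\pm1$ throughout a gadget. They gain control over all popular matchings by exhibiting a few explicit certificates and applying complementary slackness. Our proof has two similar steps, but the certificate of a lottery takes real values, and we store a real variable in it. In place of clauses we obtain linear equations. To reach non-bipartite graphs we need a new ingredient: a gadget on nine nodes with strict lists that behaves, under lotteries, like one node that does not vote.

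\smallskip

\noindent{\bf Background and Related results.}
Dual certificates for popularity come from~\cite{KMN11} and were developed for two-sided preferences in~\cite{Kav16,HK21}. In both of our bipartite models, the existence of an ordinary popular matching can be decided by a fast combinatorial algorithm~\cite{AIKM07,CHK17}. With strict one-sided preferences that problem is even in NC~\cite{HG20}.

For roommates instances, Huang and Kavitha~\cite{HK21} study popularity over the \emph{fractional} matching polytope and prove half-integrality, and Cs\'aji~\cite{Csa24} gives a combinatorial algorithm for a largest such solution. These solutions may put weight $1/2$ on every edge of an odd cycle, so they need not be lotteries over matchings. We work with actual lotteries, as in~\cite{BB22}. Faenza and Kavitha~\cite{FK19} proved a near-exponential lower bound on the extension complexity of the convex hull of ordinary popular matchings, over which optimization is NP-hard. Our lower bound is for a polytope over which optimization takes polynomial time.

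Other problems known to be as hard as linear programming include two-commodity flow~\cite{Ita78,DKZ22}, packing and covering programs~\cite{TX98}, and several standard relaxations of NP-hard problems~\cite{PW19}. The normal form in Section~\ref{sec:regular} is assembled from devices that are standard in this literature: binary expansion, scaling, and copying of variables. We know of no earlier hardness result for computing popular mixed matchings in any of our three models.

\smallskip

\noindent{\bf Organization of the paper.} Section~\ref{sec:prelim} has the definitions and the dual certificates. Section~\ref{sec:regular} brings linear programs into a normal form. Section~\ref{sec:main} states the main theorem and proves it for bipartite graphs, and Section~\ref{sec:roommates} proves it for roommates instances. The related results are in Section~\ref{sec:related}.

\section{Preliminaries}\label{sec:prelim}

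\subsection{Definitions}

An instance is a graph $G=(V,E)$ together with preferences. We give each node $v$ a self-loop $(v,v)$, which stands for being unmatched. Let $\tilde E$ consist of $E$ and the loops, and let $\tilde\delta(v)$ be the set of elements of $\tilde E$ at $v$. Loops are not counted in degrees. For $e,f\in\tilde\delta(v)$, the number $\vote_v(e,f)$ is $1$ if $v$ prefers $e$, it is $-1$ if $v$ prefers $f$, and it is $0$ otherwise. A node with a \emph{strict list} orders its edges linearly and puts its loop last. We consider three models.
\begin{itemize}
\item \emph{One-sided preferences.} The graph is bipartite, with \emph{agents} on one side and \emph{objects} on the other. Agents have strict lists. Objects do not vote, i.e., their vote function is identically $0$.
\item \emph{One-sided ties.} The graph and the agents are as above. Each object is indifferent among its edges and prefers all of them to its loop.
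\item \emph{Roommates.} The graph is arbitrary and every node has a strict list.
\end{itemize}

We regard a matching as a $0/1$ vector in $\R^{\tilde E}$ with exactly one $1$ in each set $\tilde\delta(v)$. Let $\M_G$ be the convex hull of all matchings. Every $x\in\M_G$ satisfies
\begin{equation}\label{eq:degree}
\sum_{e\in\tilde\delta(v)}x_e=1\qquad\text{for all }v\in V.
\end{equation}
If $G$ is bipartite, then every nonnegative solution of~\eqref{eq:degree} lies in $\M_G$. A \emph{mixed matching} is a probability distribution over matchings. Its expectation $x\in\M_G$ determines the expected outcome of every election, so we call $x$ a mixed matching as well. Our hardness results use only $x$, and hence they apply to either form of output.

For $x',x\in\R^{\tilde E}$ and $e\in\tilde\delta(v)$, put
\[
\vote_v(e,x)=\sum_{f\in\tilde\delta(v)}x_f\,\vote_v(e,f),\qquad
\Delta_v(x',x)=\sum_{e\in\tilde\delta(v)}x'_e\,\vote_v(e,x),
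\]
and let $\Delta=\sum_v\Delta_v$. Each $\Delta_v$ is bilinear and antisymmetric. For independent lotteries, $\Delta(x',x)$ is the expected number of votes by which $x'$ beats $x$.

\begin{definition}
The \emph{margin} of $x\in\M_G$ is $\mu(x)=\max_{x'\in\M_G}\Delta(x',x)$. The mixed matching $x$ is \emph{popular} if $\mu(x)=0$. The polytope of popular mixed matchings is denoted by $\Pop_G$.
\end{definition}

One computation will be used throughout. Suppose the three best options of $v$ are $e_1\succ e_2\succ e_3$, and $x$ gives them probabilities $m_1,m_2,m_3$ with sum $1$. Then
\begin{equation}\label{eq:votes}
\vote_v(e_1,x)=1-m_1,\quad \vote_v(e_2,x)=m_3-m_1,\quad \vote_v(e_3,x)=m_3-1.
\end{equation}

\subsection{Dual certificates for popular mixed matchings}

Define $\wt_x(u,v)=\vote_u((u,v),x)+\vote_v((u,v),x)$ for $(u,v)\in E$, and $\wt_x(v,v)=\vote_v((v,v),x)$ for loops. Then $\Delta(x',x)=\sum_{e\in\tilde E}\wt_x(e)\,x'_e$. For a triangle $T$ of $G$, let $x(T)$ be the sum of $x$ over its three edges. Note that $x(T)\le1$ for all $x\in\M_G$.

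\begin{definition}\label{def:witness}
A \emph{witness} of $x^*\in\M_G$ consists of a vector $\alpha\in\R^V$ and numbers $\beta_T\ge0$, indexed by a family of triangles $T$ with $x^*(T)=1$. The \emph{slacks}
\begin{align*}
\sigma(u,v)&=\alpha(u)+\alpha(v)+\sum_{T\ni u,v}\beta_T-\wt_{x^*}(u,v) &&\text{for }(u,v)\in E,\\
\sigma(v,v)&=\alpha(v)-\wt_{x^*}(v,v) &&\text{for }v\in V
\end{align*}
must be nonnegative, and $\sigma(e)=0$ must hold whenever $x^*_e>0$.
\end{definition}

This is the certificate of~\cite{KMN11}, extended by Edmonds' odd set variables~\cite{Edm65} for triangles. The next lemma says that a single witness constrains every mixed matching of small margin. For ordinary popular matchings, part~(i) is the slackness argument used in~\cite{FKPZ18}.

\begin{lemma}\label{lem:witness}
If $x^*$ has a witness, then $x^*$ is popular. Moreover, for all $x,x'\in\M_G$:
\begin{enumerate}
\item[(i)] $\sum_e\sigma(e)\,x_e+\sum_T\beta_T(1-x(T))\le\mu(x)$;
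\item[(ii)] $\Delta(x'-x^*,x)\le\mu(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:degree}, every $x\in\M_G$ satisfies
\[
\Delta(x,x^*)=\sum_v\alpha(v)+\sum_T\beta_T\,x(T)-\sum_e\sigma(e)\,x_e .
\]
Taking $x=x^*$ gives $\sum_v\alpha(v)+\sum_T\beta_T=0$. Hence $\Delta(x^*,x)=-\Delta(x,x^*)$ equals the left side of~(i), which is nonnegative. This proves that $x^*$ is popular. Part~(i) follows from $\Delta(x^*,x)\le\mu(x)$. Part~(ii) follows from $\Delta(x',x)\le\mu(x)$ and $\Delta(x^*,x)\ge0$. \qed
\end{proof}

\section{Regular systems}\label{sec:regular}

By a \emph{linear system} we mean $Cz=b$, $z\ge0$, where $C\in\Z^{m\times d}$ has no zero row or column and $b\in\Z^m$. It is given by the list of its nonzero entries. Its \emph{size} $s$ is the total number of binary digits in their absolute values. Solving a linear program reduces to solving such a system with a constant factor increase in size: combine the primal constraints, the dual constraints, and the equality of the two objectives. Running times refer to a RAM with words of logarithmic length.

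Put $W=\max_i\bigl(|b_i|+\sum_j|C_{ij}|\bigr)$. If row $i$ of $(C\,|\,b)$ has $s_i$ digits, then its $\ell_1$-norm is at most $2^{s_i}$. So $W\le 2^s$, and every subdeterminant of $(C\,|\,b)$ has absolute value at most $2^s$. By Cramer's rule,
\begin{equation}\label{eq:vertex}
\|z\|_\infty\le2^s\quad\text{for every vertex $z$ of the solution set.}
\end{equation}

\begin{definition}
A \emph{regular system} is a system $Qy=\one$, $y\ge0$, where $Q$ is a $0/1$ matrix with exactly three ones in each column and two or three ones in each row. A solution is \emph{small} if all its entries are at most $5/8$.
\end{definition}

\begin{lemma}\label{lem:regular}
Given a linear system of size $s$ and an integer $L\ge0$ in unary, let $\lambda=2^{-L-3}$. A regular system with $O(s+L)$ variables and the following properties can be constructed in $O(s+L)$ time, and also in logarithmic space.
\begin{enumerate}
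\item[(a)] If $z\ge0$ satisfies $Cz=b$ and $W\cdot\max(1,\|z\|_\infty)\le2^L$, then there is a small solution $y$ with $(y_1,\dots,y_d)=\lambda z$.
\item[(b)] For every $y\ge0$, the vector $z=(y_1,\dots,y_d)/\lambda$ satisfies
\[\|Cz-b\|_\infty=O\bigl(W\,\|Qy-\one\|_1/\lambda\bigr).\]
In particular, $Qy=\one$ implies $Cz=b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed in three steps. All variables are nonnegative.

\smallskip
\noindent{\em Step 1: additions.} We first use only equations of the form $p+q=r$, where the three variables need not be distinct, and one variable $f_0$ that is fixed to $1/8$. Take a variable $o$ with $o+o=o$, so that $o=0$. Take $f_1,\dots,f_L$ with $f_l+f_l=f_{l-1}$, and write $w_0=f_L$, so that $w_0=\lambda$. Take further variables $w_1,\dots,w_d$.

For each $i$ we express the equation $\sum_{j}C_{ij}w_j-b_iw_0=0$ as follows. If $w_j$ has coefficient $\kappa\neq0$ in it, we create variables for $2w_j,4w_j,\dots,2^{\lfloor\log_2|\kappa|\rfloor}w_j$ by repeated doubling. Starting from $o$, we add one at a time the terms selected by the binary digits of the positive coefficients. We do the same for the absolute values of the negative coefficients. If $p$ and $r$ are the two final sums, we add the equation $p+o=r$.

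This uses $O(s+L)$ variables and equations. A vector $w=(w_1,\dots,w_d)\ge0$ extends to a solution if and only if $Cw=\lambda b$. For $z$ as in~(a) and $w=\lambda z$, every variable has a value in $[0,1/8]$.

\smallskip
\noindent{\em Step 2: sums equal to one.} Introduce variables $g$ and $h$, and two variables $p^-,p^+$ for each variable $p$ of Step~1. Replace the constraints of Step~1 by
\begin{gather*}
h+h=1,\qquad g+g+h=1,\qquad f_0+f_0^++g=1,\\
p+p^-+h=1\ \text{ and }\ p^-+p^+=1\quad\text{for each variable }p,\\
p+q^++r^-=1\quad\text{for each addition }p+q=r.
\end{gather*}
These equations say that $h=1/2$, $g=1/4$, $p^\pm=1/2\pm p$, and $f_0=1/8$, and that all the additions hold. A solution of Step~1 with values in $[0,1/8]$ extends to a solution with values in $[0,5/8]$.

\smallskip
\noindent{\em Step 3: three occurrences.} Write each equation of Step~2 three times. A variable $p$ now has $3k$ occurrences for some $k\ge1$. Replace them by distinct \emph{copies} $p_1,\dots,p_{3k}$, indexed modulo $3k$. For $0\le l<k$, form the two \emph{groups} $\{p_{3l+1},p_{3l+2},p_{3l+3}\}$ and $\{p_{3l+2},p_{3l+3},p_{3l+4}\}$. For each group take two new variables $q,q'$, and add the equation $p_t+q+q'=1$ for each of its three members $p_t$.

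Every copy lies in two groups, so every variable now occurs in exactly three equations. The system is therefore regular. The members of a group are forced to be equal, and the groups connect all copies of $p$. Conversely, a solution of Step~2 extends by setting $p_t=p$ and $q=q'=(1-p)/2$. Let $y_j$ be the first copy of $w_j$ for $1\le j\le d$. This proves~(a). All three steps run in linear time, and they can also be carried out with a constant number of counters.

\smallskip
For~(b), let $\varepsilon=\|Qy-\one\|_1$. Two copies in a common group differ by at most the total error in the equations of that group. Any two copies of $p$ are joined by a chain of distinct groups, so they differ by at most $\varepsilon$. Give each variable of Step~2 the value of its first copy. Then each equation of Step~2 holds up to $4\varepsilon$. Hence $f_0=1/8$ and each addition hold up to $O(\varepsilon)$.

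It follows that $o=O(\varepsilon)$. Also $|w_0-\lambda|=O(\varepsilon)$, because each step from $f_{l-1}$ to $f_l$ halves the earlier error. The variable standing for $2^kw_j$ differs from $2^kw_j$ by $O(2^k\varepsilon)$. Summing over the binary digits of row $i$, we get $|\sum_jC_{ij}w_j-b_iw_0|=O(W\varepsilon)$, and so $|\sum_jC_{ij}w_j-\lambda b_i|=O(W\varepsilon)$. Dividing by $\lambda$ gives~(b). \qed
\end{proof}

\section{Finding a popular mixed matching}\label{sec:main}

We can now state our main result.

\begin{theorem}\label{thm:main}
Fix any of the three models. Given a linear system of size $s$ in $d$ variables, one can construct in $O(s)$ time, and also in logarithmic space, an instance $G$ with $O(s)$ nodes and maximum degree three, together with edges $e_1,\dots,e_d$. With $z(x)=2^{2s+3}(x_{e_1},\dots,x_{e_d})$, the following hold.
\begin{enumerate}
\item[(i)] If the system is feasible, then $z(x)$ is a solution for every $x\in\Pop_G$.
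\item[(ii)] If the solution set is bounded, then every solution equals $z(x)$ for some $x\in\Pop_G$.
\end{enumerate}
In the two bipartite models, every agent has exactly two neighbors.
\end{theorem}

So one popular mixed matching suffices to solve the system. We substitute $z(x)$, and if it is not a solution then the system is infeasible.

We describe the instance for a regular system $Qy=\one$. There is an object $r_i$ for each row $i$ and an object $c_j$ for each column $j$. For each entry $Q_{ij}=1$ there is an agent $a_{ij}$ with the list
\[
a_{ij}\colon\ r_i\succ c_j .
\]
This is the instance $G$ in both bipartite models. The roommates instance is obtained from it in Section~\ref{sec:roommates} by replacing each object with a gadget.

For $x\in\M_G$, let $\xi_{ij}$ and $\eta_{ij}$ be the probabilities that $a_{ij}$ gets its first and its second choice. Define $y_j(x)=\xi_{ij}$, where $i$ is the first row with $Q_{ij}=1$. The core of the proof is the following statement.

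\begin{theorem}\label{thm:core}
Suppose the regular system has a small solution. In each of the three models:
\begin{enumerate}
\item[(a)] every small solution equals $y(x)$ for some $x\in\Pop_G$;
\item[(b)] every $x\in\M_G$ satisfies $\|Q\,y(x)-\one\|_1\le57\,\mu(x)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows by applying Lemma~\ref{lem:regular} with $L=2s$ and letting $e_j$ be the edge that defines $y_j(x)$. Indeed, a feasible system has a vertex solution, which extends to a small solution by~\eqref{eq:vertex} and Lemma~\ref{lem:regular}(a). Part~(i) then follows from Theorem~\ref{thm:core}(b) and Lemma~\ref{lem:regular}(b). If the solution set is bounded, then all of its points satisfy the bound in~\eqref{eq:vertex}, and part~(ii) follows from Theorem~\ref{thm:core}(a).

The idea behind Theorem~\ref{thm:core} is that agents convert probabilities into dual values. By~\eqref{eq:votes}, the votes of $a_{ij}$ against $x$ for its first choice, its second choice, and its loop are
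\begin{equation}\label{eq:agent}
1-\xi_{ij},\qquad 1-2\xi_{ij}-\eta_{ij},\qquad -\xi_{ij}-\eta_{ij}.
\end{equation}
If all three options have slack zero, then $\alpha(r_i)=1+\eta_{ij}$ and $\alpha(c_j)=1-\xi_{ij}$. So the witness value at $c_j$ stores the variable $y_j$, and it forces the three agents of column $j$ to agree on it. The capacity of $r_i$ then enforces the $i$-th equation.

To measure disagreement, let $\rho_j$ be the difference between the largest and the smallest of the three numbers $\xi_{ij}$ in column $j$. Sums over $j$ for a fixed $i$ range over the entries with $Q_{ij}=1$. We have
\begin{equation}\label{eq:error}
\|Q\,y(x)-\one\|_1\ \le\ \sum_i\Bigl|\sum_j\xi_{ij}-1\Bigr|+2\sum_j\rho_j .
\end{equation}
For the rest of this section, $G$ is the bipartite instance.

\subsection{Some popular mixed matchings in $G$}

Let $y$ be a small solution. Define $x^y$ by $\xi_{ij}=y_j$ and $\eta_{ij}=1/3$, with probability $2/3-y_j>0$ on the loop of $a_{ij}$ and probability $0$ on the loops of objects. Equation~\eqref{eq:degree} holds at $r_i$ because $Qy=\one$, and it holds at $c_j$ because column $j$ has three ones. Thus $x^y\in\M_G$ and $y(x^y)=y$.

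\begin{lemma}\label{lem:complete}
In both bipartite models, $x^y$ has the witness
\[
\alpha(a_{ij})=-y_j-\tfrac13,\qquad \alpha(r_i)=\tfrac43,\qquad \alpha(c_j)=1-y_j,
\]
which uses no triangles. The loop at each $r_i$ has slack at least $4/3$.
\end{lemma}
\begin{proof}
Every object is matched with probability $1$, so in both models it casts vote $0$ for each of its edges. By~\eqref{eq:agent}, the weights of $(a_{ij},r_i)$, $(a_{ij},c_j)$, and $(a_{ij},a_{ij})$ are $1-y_j$, $2/3-2y_j$, and $-y_j-1/3$. All three have slack $0$. The loop of an object has weight $0$ or $-1$, depending on the model. So its slack is at least the $\alpha$-value of the object, which is positive. \qed
\end{proof}

By Lemma~\ref{lem:witness}, $x^y$ is popular. This proves Theorem~\ref{thm:core}(a) in the bipartite models.

\subsection{Arbitrary mixed matchings in $G$}\label{sec:sound}

\begin{lemma}\label{lem:sound}
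Suppose there is a small solution $y$. Then every $x\in\M_G$ satisfies
\[
\sum_i\Bigl|\sum_j\xi_{ij}-1\Bigr|\le\tfrac34\,\mu(x)\qquad\text{and}\qquad\sum_j\rho_j\le24\,\mu(x).
\]
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:witness} with $x^*=x^y$. The number $1-\sum_j\xi_{ij}$ is the probability of the loop at $r_i$ in $x$. This loop has slack at least $4/3$, so the first bound follows from Lemma~\ref{lem:witness}(i).

For the second bound we build a challenger $x'$. In each column $j$, choose two different agents, one whose $\xi$-value in $x$ is largest and one whose $\xi$-value is smallest. Starting from $x^y$, the first of them moves probability $1/24$ from $c_j$ to its loop. The second moves probability $1/24$ from its loop to $c_j$. Since $2/3-y_j\ge1/24$, the result $x'$ is nonnegative. It satisfies~\eqref{eq:degree}, so $x'\in\M_G$.

By~\eqref{eq:agent}, the vote of $a_{ij}$ for $c_j$ exceeds its vote for the loop by $1-\xi_{ij}$. Hence
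\begin{equation}\label{eq:gain}
\sum_{a\text{ agent}}\Delta_a(x'-x^y,x)=\frac1{24}\sum_j\rho_j .
\end{equation}
An object casts the same vote for all of its edges, and it is matched with probability $1$ in both $x'$ and $x^y$. So objects contribute nothing to $\Delta(x'-x^y,x)$. Lemma~\ref{lem:witness}(ii) now gives the second bound. \qed
\end{proof}

Together with~\eqref{eq:error}, this proves Theorem~\ref{thm:core}(b) in the bipartite models.

\section{Popular mixed matchings in non-bipartite graphs}\label{sec:roommates}

In the roommates model every node votes and has a strict list. We will replace each object by a gadget in which the votes cancel out.

\subsection{The gadgets}

A gadget $\Gamma$ has nine nodes $t_k,u_k,v_k$, where $k\in\Z_3$. Its edges are $(t_k,t_{k+1})$, $(t_k,u_k)$, $(u_k,v_k)$, and $(u_k,v_{k+1})$ for all $k$. So the nodes $t_k$ form a triangle $T$, and the nodes $u_k,v_k$ form a $6$-cycle. The nodes $v_k$ are the \emph{ports}, and each port has at most one \emph{outside edge}. There are two types of gadgets, with the following lists.
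\[
\begin{array}{l@{\qquad\qquad}l}
\text{column gadget}&\text{row gadget}\\[3pt]
t_k\colon\ t_{k+1}\succ t_{k-1}\succ u_k & t_k\colon\ t_{k-1}\succ u_k\succ t_{k+1}\\
u_k\colon\ t_k\succ v_k\succ v_{k+1} & u_k\colon\ v_k\succ v_{k+1}\succ t_k\\
v_k\colon\ u_{k-1}\succ u_k\succ\text{outside} & v_k\colon\ u_{k-1}\succ u_k\succ\text{outside}
\end{array}
\]

From now on, $G$ is obtained from the bipartite instance by replacing each $r_i$ with a row gadget and each $c_j$ with a column gadget. The edges of an object become outside edges at distinct ports, and each agent ranks its two edges as before. The graph $G$ has maximum degree three.

For $x\in\M_G$, let $\out(\Gamma)$ be the total probability of the outside edges of $\Gamma$. Let $\ell_t,\ell_u,\ell_v$ be the total probabilities of the loops at its three kinds of nodes. Add~\eqref{eq:degree} over the nodes $t_k$ and $v_k$, and subtract it over the nodes $u_k$. This gives
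\begin{equation}\label{eq:count}
\out(\Gamma)-1=2(1-x(T))-\ell_t+\ell_u-\ell_v .
\end{equation}

\subsection{Lifts and their witnesses}

Each of the following two matchings covers all nodes of $\Gamma$ except $v_k$:
\begin{align*}
F_k&=\{(t_k,u_k),\ (t_{k+1},t_{k+2}),\ (u_{k+1},v_{k+1}),\ (u_{k+2},v_{k+2})\},\\
F'_k&=\{(t_{k+2},u_{k+2}),\ (t_k,t_{k+1}),\ (u_k,v_{k+1}),\ (u_{k+1},v_{k+2})\}.
\end{align*}
Consider a mixed matching of the original graph in which every replaced node is matched with probability $1$. Its \emph{lift} $\hat x\in\M_G$ is defined as follows. Draw a matching. In each gadget, if the outside edge used is the one at $v_k$, add $F_k$ or $F'_k$ with probability $1/2$ each.

Let $p_k$ be the probability of the outside edge at $v_k$, with $p_k=0$ if there is no such edge. Put $\theta_k=(1-p_k)/2$. Then $0\le\theta_k\le1/2$ and $\theta_0+\theta_1+\theta_2=1$. Inside $\Gamma$, the lift has the values
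\[
\hat x_{(t_k,t_{k+1})}=\theta_{k+1},\quad \hat x_{(t_k,u_k)}=\theta_{k-1},\quad \hat x_{(u_k,v_k)}=\theta_k,\quad \hat x_{(u_k,v_{k+1})}=\theta_{k+1}.
\]
In particular $\hat x(T)=1$. Each loop in $\Gamma$ has probability $0$ and weight $-1$.

The next lemma shows that, seen from outside, a gadget is an object whose witness value is a parameter $\gamma$.

\begin{lemma}\label{lem:gadget}
Let $\hat x$ be a lift, let $\Gamma$ be a gadget, and let $\gamma\in\R$. Define
\[
\begin{array}{l|c@{\quad}c@{\quad}c@{\quad}c}
&\alpha(t_k)&\alpha(u_k)&\alpha(v_k)&\beta_T\\ \hline
\text{column gadget\ }&\ \gamma-2\theta_{k+1}&2\theta_{k+1}-\gamma&\gamma-2\theta_k&2-2\gamma\\
\text{row gadget}&\gamma-2&2-\gamma-2\theta_k&\gamma-2\theta_k&4-2\gamma
\end{array}
\]
Then every non-loop edge inside $\Gamma$ has slack $0$ with respect to $\wt_{\hat x}$. Moreover, the vote of $v_k$ for its outside edge against $\hat x$ is $\alpha(v_k)-\gamma$.
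\end{lemma}
\begin{proof}
By~\eqref{eq:votes}, the votes of each node against $\hat x$, in the order of its list, are as follows.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
t_k\text{ (column)}&1-\theta_{k+1}&\theta_{k-1}-\theta_{k+1}&\theta_{k-1}-1\\
u_k\text{ (column)}&1-\theta_{k-1}&\theta_{k+1}-\theta_{k-1}&\theta_{k+1}-1\\
t_k\text{ (row)}&1-\theta_k&\theta_{k+1}-\theta_k&\theta_{k+1}-1\\
u_k\text{ (row)}&1-\theta_k&\theta_{k-1}-\theta_k&\theta_{k-1}-1\\
v_k\text{ (both)}&1-\theta_k&1-3\theta_k&-2\theta_k
\end{array}
\]
The last entry proves the second statement. Adding the two votes on each edge and using $\theta_0+\theta_1+\theta_2=1$, we obtain the weights
\[
\begin{array}{l|c@{\quad}c@{\quad}c@{\quad}c}
&\ (t_k,t_{k+1})&(t_k,u_k)&(u_k,v_k)&(u_k,v_{k+1})\\ \hline
\text{column gadget\ }&2\theta_k&0&2\theta_{k+1}-2\theta_k&0\\
\text{row gadget}&0&-2\theta_k&2-4\theta_k&2\theta_{k-1}
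\end{array}
\]
Each weight equals the sum of the $\alpha$-values of the two endpoints, plus $\beta_T$ in the case of $(t_k,t_{k+1})$. \qed
\end{proof}

\begin{lemma}\label{lem:lift}
For every small solution $y$, the lift $\hat x^y$ of $x^y$ has a witness in which every loop of a gadget node has slack at least $1/3$, and $\beta_T=4/3$ in every row gadget.
\end{lemma}
\begin{proof}
Give the agents the $\alpha$-values of Lemma~\ref{lem:complete}. In each gadget use Lemma~\ref{lem:gadget}, where $\gamma$ is the $\alpha$-value that Lemma~\ref{lem:complete} gives to the replaced object. Edges inside gadgets have slack $0$. At an outside edge, the $\alpha$-value of the port minus its vote equals $\gamma$. So outside edges and the loops of agents have the same slack as in Lemma~\ref{lem:complete}, namely $0$.

In a row gadget $\gamma=4/3$. Thus $\beta_T=4/3$, $\alpha(t_k)=-2/3$, $\alpha(u_k)\ge-1/3$, and $\alpha(v_k)\ge1/3$. In the gadget of column $j$ we have $\gamma=1-y_j$ and $\theta_k=1/3$. Thus $\beta_T=2y_j\ge0$, $\alpha(t_k)=\alpha(v_k)=1/3-y_j$, and $\alpha(u_k)=y_j-1/3$. Hence every gadget node $w$ has $\alpha(w)\ge-2/3$, and its loop has slack $\alpha(w)+1\ge1/3$. \qed
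\end{proof}

\subsection{Proof of Theorem~\ref{thm:core} in the roommates model}

Part~(a) follows from Lemmas~\ref{lem:witness} and~\ref{lem:lift}. For part~(b), fix a small solution $y$ and any $x\in\M_G$. Let $\ell$ be the total probability in $x$ of the loops at gadget nodes. Let $\tau$ be the sum of $1-x(T)$ over the row gadgets. Lemma~\ref{lem:witness}(i), applied to $\hat x^y$, gives $\ell+4\tau\le3\mu(x)$. So by~\eqref{eq:count},
\begin{equation}\label{eq:rows}
\sum_i\Bigl|\sum_j\xi_{ij}-1\Bigr|\ \le\ 2\tau+\ell\ \le\ 3\mu(x).
\end{equation}

It remains to bound $\sum_j\rho_j$. Define the challenger $x'$ in the bipartite instance as in Section~\ref{sec:sound}, using the $\xi$-values of $x$. Every object is matched with probability $1$ in $x'$, so $x'$ has a lift $\hat x'$. The agents contribute $\frac1{24}\sum_j\rho_j$ to $\Delta(\hat x'-\hat x^y,x)$, as in~\eqref{eq:gain}. The row gadgets contribute nothing, since the two lifts agree on all edges incident to them.

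\begin{claim}
The column gadgets together contribute at least $-\ell/24$.
\end{claim}
\begin{proof}
Let $\Gamma$ be a column gadget and let $\hat x$ be any lift. Take the values $\alpha$ of Lemma~\ref{lem:gadget} for $\hat x$ with $\gamma=1$. Then $\beta_T=0$ and $\sum_{w\in\Gamma}\alpha(w)=1$. Each non-loop edge $(w,w')$ inside $\Gamma$ has weight $\alpha(w)+\alpha(w')$. The port $v_k$ casts vote $\alpha(v_k)-1$ for its outside edge, and each node casts vote $-1$ for its loop. Using~\eqref{eq:degree} for $x$, we get
\[
\sum_{w\in\Gamma}\Delta_w(x,\hat x)=1-\out(\Gamma)-\sum_{w\in\Gamma}(\alpha(w)+1)\,x_{(w,w)},
\]
where $\out(\Gamma)$ refers to $x$. Only the last sum depends on $\hat x$. In passing from $\hat x^y$ to $\hat x'$, each $p_k$ changes by at most $1/24$, and hence so does each $\alpha(w)$. By antisymmetry,
\[
\Bigl|\sum_{w\in\Gamma}\Delta_w(\hat x'-\hat x^y,x)\Bigr|\le\frac1{24}\sum_{w\in\Gamma}x_{(w,w)} .
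\]
Summing over the column gadgets proves the claim. \hfill$\lozenge$
\end{proof}

Lemma~\ref{lem:witness}(ii) now yields $\sum_j\rho_j\le24\mu(x)+\ell\le27\mu(x)$. Combining this with~\eqref{eq:error} and~\eqref{eq:rows} gives $\|Q\,y(x)-\one\|_1\le57\mu(x)$. The proofs of Theorems~\ref{thm:core} and~\ref{thm:main} are complete. \qed

\section{Related hardness results}\label{sec:related}

\subsection{Linear programming and parallel algorithms}

In the bipartite models, Theorem~\ref{thm:main} has a converse. It is the linear program of~\cite{KMN11}, written sparsely.

\begin{proposition}\label{prop:converse}
In both bipartite models, $\Pop_G$ is a linear projection of the solution set of a linear system of size $O(|V|+|E|)$.
\end{proposition}
\begin{proof}
By linear programming duality, a nonnegative solution $x$ of~\eqref{eq:degree} is popular if and only if some $\alpha$ with $\sum_v\alpha(v)=0$ satisfies $\alpha(u)+\alpha(v)\ge\wt_x(u,v)$ on edges and $\alpha(v)\ge\wt_x(v,v)$ on loops. Introduce a variable for each number $\vote_v(e,x)$. For an agent, the vote for its best option $e$ is $1-x_e$, and the votes for consecutive options $e\succ f$ differ by $x_e+x_f$. For an object $v$ that votes, the vote is $x_{(v,v)}$ for each edge and $x_{(v,v)}-1$ for the loop. Altogether there are $O(|V|+|E|)$ nonzero coefficients, each equal to $\pm1$. Splitting the free variables and adding slack variables gives the system. \qed
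\end{proof}

So in these models, computing a point of $\Pop_G$ and solving a linear program are equivalent under reductions of linear size.

\begin{corollary}\label{cor:nc}
If a popular mixed matching can be computed in NC in any one of the three models, then $\mathrm{NC}=\mathrm{P}$. This holds even for graphs of maximum degree three.
\end{corollary}
\begin{proof}
Deciding the feasibility of a linear system is P-hard under logarithmic space reductions~\cite{DLR79}. The instance of Theorem~\ref{thm:main} is built in logarithmic space, and the test $Cz(x)=b$ can be done in NC. \qed
\end{proof}

\subsection{Approximately popular mixed matchings}

The hardness does not depend on asking for an exact answer.

\begin{theorem}\label{thm:approx}
Fix any of the three models. Suppose we are given a linear system of size $s$ and an integer $R\ge1$ such that some solution has all entries at most $R$. In $O(s+\log R)$ time one can construct an instance of maximum degree three with the following property. From any mixed matching of margin at most $\varepsilon$, scaling $d$ of its coordinates gives a vector $z\ge0$ with $\|Cz-b\|_\infty=O(W^2R\,\varepsilon)$.
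\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:regular} with $L=\lceil\log_2(WR)\rceil$, so that $1/\lambda\le16WR$. The regular system has a small solution by Lemma~\ref{lem:regular}(a). Now combine Theorem~\ref{thm:core}(b) with Lemma~\ref{lem:regular}(b). \qed
\end{proof}

In particular, an algorithm that reaches margin $\varepsilon$ in time $n^c\,\mathrm{polylog}(1/\varepsilon)$ on $n$-node instances, for some $c\geq1$, would solve such systems to additive error $\varepsilon$ in time $(s+\log R)^c\,\mathrm{polylog}(WR/\varepsilon)$.

\subsection{The structure of popular mixed matchings}

With strict lists on both sides of a bipartite graph, every vertex of $\Pop_G$ is half-integral~\cite{HK21}. No property of this kind survives in our three models.

\begin{corollary}\label{cor:universal}
In each of the three models, every nonempty rational polytope is, up to translation and scaling, a coordinate projection of $\Pop_G$ for an instance $G$ of maximum degree three.
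\end{corollary}
\begin{proof}
Translate the polytope into the nonnegative orthant, clear denominators, and add slack variables. The resulting linear system has a bounded solution set, so both parts of Theorem~\ref{thm:main} apply. \qed
\end{proof}

\begin{corollary}\label{cor:support}
In each of the three models and for infinitely many $n$, there is an $n$-node instance of maximum degree three with the following property. Every popular mixed matching gives some edge a positive probability that is at most $2^{-\Omega(n)}$, and has $\Omega(n/\log n)$ matchings in its support.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the system with $z_1=1$ and $z_l=2z_{l+1}$ for $1\le l<k$. The instance has $n=\Theta(k)$ nodes. In every popular mixed matching, the edge $e_l$ has probability $\pi_l=2^{-2s-2-l}$. This proves the first statement.

Suppose the support consists of $K$ matchings. For each $l$, some matching that contains $e_l$ has its probability in the interval $[\pi_l/K,\pi_l]$. A single number lies in at most $1+\log_2K$ of these intervals. Hence $K(1+\log_2K)\ge k$. \qed
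\end{proof}

By Carath\'eodory's theorem, $O(n)$ matchings always suffice in such graphs. So the second bound is tight up to the logarithmic factor.

\subsection{Extended formulations in non-bipartite graphs}

The \emph{extension complexity} of a polytope is the least number of facets of a polytope that projects linearly onto it. It does not increase when we pass to a face or to a projection. Rothvoss~\cite{Rot17} proved that the perfect matching polytope of $K_N$, for even $N$, has extension complexity $2^{\Omega(N)}$. We use this to show that Proposition~\ref{prop:converse} has no analogue for roommates.

\begin{theorem}\label{thm:xc}
For infinitely many $n$, there is an $n$-node roommates instance $G$ with strict lists of length at most three such that $\Pop_G$ has extension complexity $2^{\Omega(\sqrt n)}$.
\end{theorem}
\begin{proof}
Let $N$ be even. Replace each node of $K_N$ by a path on $2N-3$ nodes, and attach its $N-1$ edges to the $N-1$ nodes in odd positions, one to each. Call this graph $H$. It has maximum degree three. A perfect matching of $H$ uses exactly one original edge at each path, and every perfect matching of $K_N$ arises in this way.

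Let $G$ be obtained by replacing every node of $H$ with a column gadget, so that the edges of $H$ become outside edges joining ports. Then $n=O(N^2)$. Let $\mathcal F$ be the face of $\Pop_G$ on which all loops have probability $0$. It suffices to show that $\mathcal F$ projects onto the perfect matching polytope of $H$.

Take the lift of any perfect matching of $H$, and apply Lemma~\ref{lem:gadget} with $\gamma=0$ in every gadget. All edges, including the outside edges, have slack $0$. All $\alpha$-values are at least $-1$, and $\beta_T=2$ for every triangle. So this is a witness, and the lift belongs to $\mathcal F$.

Conversely, let $x\in\mathcal F$. By Lemma~\ref{lem:witness}(i), applied to the witness just constructed, $x(T)=1$ in every gadget. Write $x$ as a convex combination of matchings. Each of these matchings is perfect and contains an edge of every triangle $T$. By~\eqref{eq:count}, it contains exactly one outside edge of each gadget. So it projects to a perfect matching of $H$. \qed
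\end{proof}

\end{document}
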